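# Breakdown of Kraichnan's refined similarity hypothesis at high orders in shell models of turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kraichnan's refined similarity hypothesis implies that anomalous scaling disappears when the local transfer rate is held fixed. Ching, Guo and Lo concluded from simulations that this happens in the Sabra and Brandenburg shell models. We prove from the equations of motion that it cannot happen at high orders if backscatter has the same anomalous exponents $\gamma_p$ as the structure functions. In the Sabra model the conditional exponent of order $p>6$ is then at most $1+\gamma_{p-3}-d<p/3$, where $d=\sup_s(\gamma_s-s/3)$. A similar bound excludes conditional Bolgiano–Obukhov scaling of the temperature for $p>5$. For the Sabra model with arbitrarily weak phase noise, we assume only anomalous power laws for the ordinary moments and need nothing about backscatter. We then prove that conditional Kolmogorov scaling holds at low orders and fails at high orders, and that the bound is attained.

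## I. Introduction

The 1941 theory of Kolmogorov (K41) [1] gives velocity structure functions the exponents $p/3$. Measured exponents are nonlinear in $p$. The refined similarity hypotheses (RSHs) ascribe this anomaly to one fluctuating quantity: the local dissipation rate for Kolmogorov [2], and the local transfer rate, or flux, for Kraichnan [3]. If an RSH is correct, fixing that quantity must restore the K41 exponents.

Ching, Guo and Lo [4], building on Ref. [5], tested this numerically in the Sabra model of turbulence [6] and the Brandenburg model of convection [7]. At fixed flux they found K41 exponents in the first model and Bolgiano–Obukhov (BO) exponents in the second, up to order ten. They concluded that Kraichnan's RSH is valid in both.

There is a reason to doubt this at high orders. A burst of amplitude $A$ at wavenumber $k$ carries a flux of size $kA^3$. If the flux reverses, it spends a fraction of order $1/(kA^3)$ of the burst inside any fixed window. The burst then adds about $A^{p-3}/k$ to the conditioned moment of order $p$. Conditioning should therefore shift the order by three, and leave the anomaly in place.

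This is only a heuristic. The flux is proportional to the shell variable, so it might reverse only when that variable is small. In this paper we overcome this difficulty and obtain the shift from the equations of motion.

Section II states the hypothesis and reviews earlier work. Sections III and IV describe the two models and derive the estimates we need. Section V contains the results and their proofs, and Sec. VI concludes.

## II. Kraichnan's hypothesis and its extension to convection

Let $y_n$ be the cascading variable at wavenumber $k_n=2^n$, and let $F_n$ be the flux of $|y|^2/2$ into the shells $m\ge n$. We treat both models at once with the following notation.

| Model | $y_n$ | $z$ | $\ell=2+z$ | $h=z/\ell$ |
|---|---|---|---|---|
| Sabra | velocity $u_n$ | $1$ | $3$ | $1/3$ |
| Brandenburg | temperature $\theta_n$ | $1/2$ | $5/2$ | $1/5$ |

Kraichnan's RSH and its extension, as formulated in Ref. [4], state that
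$$y_n=\psi\,|F_n|^{1/\ell}k_n^{-h},\tag{1}$$
where $\psi$ is independent of $F_n$ and has a law independent of $n$. In convection, $k_nv_n^2$ obeys a relation of the same form, $v_n$ being the velocity.

As in Ref. [4], we fix a window $I=[x_1,x_2]$ with $0<x_1<x_2$ and define
$$Q^*_p(k_n)=\big\langle |y_n|^p\,\big|\,F_n\in I\big\rangle\sim k_n^{-\gamma_p^*}.\tag{2}$$
Equation (1) requires $\gamma^*_p=hp$ for all $p$.

Most work on Kraichnan's RSH concerns a weaker statement, that $|y_n|$ and $|F_n|^{1/\ell}k_n^{-h}$ have the same unconditioned exponents. Eyink [8] proved inequalities of this type for fluids, and equality is observed in shell models [6,9]. In Mailybaev's theory of hidden scale invariance [10], all local observables of a given degree share one exponent unless a prefactor vanishes.

Conditional tests in fluid turbulence have mainly used the dissipation rate [11]. Yao *et al.* [12] also conditioned on the sign of the flux, and found regions of backscatter to be about as intermittent as regions of forward transfer. We know of no earlier analytical determination of $\gamma_p^*$.

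## III. Shell model for homogeneous and isotropic turbulence

The Sabra model reads
$$\dot u_n=i\big(k_{n+1}u_{n+2}u_{n+1}^*-\tfrac12k_nu_{n+1}u_{n-1}^*+\tfrac12k_{n-1}u_{n-1}u_{n-2}\big)-\nu k_n^2u_n+f\delta_{n0},\tag{3}$$
for $0\le n<N$, with all other variables zero. We use the normalization of Ref. [6]. The force $f$ is continuous and stationary, and $\sup_{[0,1]}|f|$ has finite moments of all orders. This covers the force of Ref. [4]. Since $d\|u\|/dt\le-\nu\|u\|+|f|$, a stationary state has finite moments of all orders.

The energy budget is
$$\tfrac12\frac{d|u_n|^2}{dt}=F_n-F_{n+1}-\nu k_n^2|u_n|^2+\delta_{n0}\,\mathrm{Re}(fu_0^*),\tag{4}$$
where
$$F_n=k_n\,\mathrm{Im}(u_n^*w_n),\qquad w_n=u_{n-1}^*u_{n+1}-\tfrac14u_{n-1}u_{n-2}.$$

We need an amplitude that controls its own growth. Weighted amplitudes are also used in Ref. [10]. Ours gives equal weight to all smaller scales, so that their fast exchanges cancel. Write $j=\max(n-m,0)$ and set
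$$A_n^2=k_n^{-1}\bar f^{\,2}+\sum_m2^{-j}|u_m|^2,\qquad \bar f(t)=\sup_se^{-|t-s|}\big(1+|f(s)|\big).$$
The process $\bar f$ is stationary, has finite moments, and satisfies $|d\bar f/dt|\le\bar f$. Also $k_nA_n\ge1$. Below, $c$ and $C$ denote positive constants independent of $n$, $N$ and the dissipation coefficients.

Summing Eq. (4) by parts, with $D_n=\nu\sum_m2^{-j}k_m^2|u_m|^2$, gives
$$A_n\dot A_n+D_n=\sum_{m=1}^n2^{-j-1}F_m+k_n^{-1}\Big[\bar f\,\frac{d\bar f}{dt}+\mathrm{Re}(fu_0^*)\Big].$$
Since $|u_m|\le2^{j/2}A_n$, we have $|F_m|\le C2^{j/2}k_nA_n^3$ for $m\le n$. The last term has modulus at most $2A_n^2$. Hence
$$|A_n\dot A_n+D_n|\le Ck_nA_n^3.\tag{5}$$
For $n\ge3$, Eq. (3) also gives
$$|\dot u_m|\le C(k_nA_n+\nu k_n^2)A_n,\qquad n-2\le m\le n+1.\tag{6}$$

## IV. Shell model for homogeneous turbulent convection

The Brandenburg model has real variables and fixed couplings $\mu_1,\dots,\mu_4$:
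$$\dot v_n=\mu_1k_n(v_{n-1}^2-2v_nv_{n+1})+\mu_2k_n(v_nv_{n-1}-2v_{n+1}^2)+\alpha g\theta_n-(\nu k_n^2+f_0\delta_{n0})v_n,$$
$$\dot\theta_n=k_n(\mu_3v_{n-1}+\mu_4v_n)\theta_{n-1}-k_{n+1}(\mu_3v_n+\mu_4v_{n+1})\theta_{n+1}+\beta v_n-\kappa k_n^2\theta_n.$$
The entropy flux is $F_n=k_n(\mu_3v_{n-1}+\mu_4v_n)\theta_{n-1}\theta_n$. The kinetic energy flux is $F^v_n=k_n(\mu_1v_{n-1}+\mu_2v_n)v_{n-1}v_n$. We define
$$\Theta_n^2=\sum_m2^{-j}\theta_m^2,\qquad \Upsilon_n^2=\sum_m2^{-3j/2}v_m^2,\qquad A_n=\Theta_n+k_n\Upsilon_n^2+k_n^{-1/2}.$$

Let $\Omega_n=(k_nA_n)^{1/2}$, so that $k_n\Upsilon_n\le\Omega_n$. For $m\le n$ we have $|F_m|\le C2^{3j/4}\Omega_n\Theta_n^2$ and $|F_m^v|\le C2^{5j/4}\Omega_n\Upsilon_n^2$. Summation by parts gives convergent geometric series, and so
$$\Theta_n\dot\Theta_n\le C\Omega_n\Theta_n^2+\beta k_n^{1/4}\Upsilon_n\Theta_n,\qquad 
\Upsilon_n\dot\Upsilon_n\le C\Omega_n\Upsilon_n^2+\alpha g\Upsilon_n\Theta_n.$$
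Because $k_n^{1/4}\Upsilon_n\le\Omega_nA_n$, it follows that $\dot A_n\le C\Omega_nA_n$.

When $(\nu+\kappa)k_n^2\le1$, the equations also give $|\dot v_m|\le CA_n$ and $|\dot\theta_m|\le C\Omega_nA_n$ for $m=n-1,n$. We absorb the entropy source into the flux by setting $\Pi_m=F_m+\beta\sum_{l\ge m}v_l\theta_l$. In the Sabra model we set $\Pi_m=F_m$ and $\kappa=0$.

For either model, put
$$e_n=\tfrac12|y_n|^2,\qquad E_n=\sum_{m\ge n}e_m,\qquad \Omega_n=(k_nA_n)^z,\qquad X_n=\Omega_nA_n^2=k_n^zA_n^\ell.$$
If $n\ge3$ and $(\nu+\kappa)k_n^2\le1$, then for all $m\ge n$ we have
$$\dot e_m\le\Pi_m-\Pi_{m+1},\qquad \Pi_N=0,\qquad|\Pi_m-F_m|\le Ck_n^{-1/2}A_n^{3/2},\tag{7}$$
$$E_m\le A_m^2,\qquad A_{m+1}\le2A_m,\qquad\dot A_n\le C\Omega_nA_n,\tag{8}$$
$$|F_n|\le CX_n,\qquad|\dot F_n|\le C\Omega_nX_n.\tag{9}$$

## V. Results and discussions

Inertial-range statements refer to the limit $n\to\infty$, with dissipation removed first. Precisely, each $n$ is assigned a stationary state with $(\nu+\kappa)k_{2n}^2\le1$ and $N\ge2n+2$.

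### A. Failure of conditional K41 and BO scaling in the two models

We take the scaling of the ordinary structure functions as given, in the form of upper bounds.

**(S)** For each $s>0$ there is an exponent $0<\gamma_s<s/2$ such that $\langle|y_m|^s\rangle\le C_{s,\varepsilon}k_m^{-\gamma_s+\varepsilon}$ for all shells $m$ and all $\varepsilon>0$. In the Brandenburg model the same bound holds for $\langle(k_mv_m^2)^s\rangle$, as the extended RSH itself predicts.

The amplitude $A_n$ is at most $k_n^{-1/2}\bar f+\sum_m2^{-j/2}|u_m|$ in the Sabra model. It is at most $k_n^{-1/2}+\sum_m2^{-j/2}(|\theta_m|+k_mv_m^2)$ in the Brandenburg model. Minkowski's inequality, or subadditivity when $s<1$, therefore gives
$$\langle A_m^s\rangle\le C_{s,\varepsilon}k_m^{-\gamma_s+\varepsilon}.\tag{10}$$
By Eq. (9) and Markov's inequality,
$$\mathrm{Prob}(F_m\in I)\le k_m^{-d+o(1)},\qquad d=\sup_{s>0}(\gamma_s-hs)\ge0.\tag{11}$$

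The second assumption is that the backscatter $F_n^-=\max(-F_n,0)$ has the usual exponent at one order $r$.

**(B)** $\quad\big\langle(F_n^-/k_n^z)^{r/\ell}\big\rangle\ge k_n^{-\gamma_r-o(1)}$.

For the Sabra model, this is what hidden scale invariance [10] predicts when the prefactor is nonzero.

**Theorem 1.** *Let $p>2\ell$ and $r=p-\ell$. Assume (S), (B) and $z<\gamma_r<hr$. For every window $I$, every $\varepsilon>0$ and all large $n$, some shell $m$ with $n\le m\le(1+\varepsilon)n$ satisfies*
$$Q_p^*(k_m)\ge k_m^{-(z+\gamma_{p-\ell}-d)-\varepsilon}.$$
*In particular, whenever the conditional exponent exists,*
$$\gamma_p^*\le1+\gamma_{p-3}-d<p/3\qquad(\text{Sabra},\ p>6),\tag{12}$$
$$\gamma_p^*\le\tfrac12+\gamma_{p-5/2}-d<p/5\qquad(\text{Brandenburg},\ p>5).\tag{13}$$

The condition $z<\gamma_r<hr$ expresses anomalous scaling. It holds for every $r>\ell$ if $\gamma_s$ is increasing and strictly concave, with $\gamma_0=0$ and $\gamma_\ell=z$.

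The proof uses a consequence of the budget (7). If the flux into a nearly empty shell reverses, the energy returned must come from the next shell, whose flux must then reverse too. The chain ends at a shell that is not empty when its own flux reverses.

To make this quantitative, fix a time interval $[t_a,t_b]$ and define
$$G_m(L)=\sup\sum_i\Big[-\int_{s_i}^{t_i}\Pi_m\,dt-L\Big].$$
The supremum is over finite families of nonoverlapping subintervals. This is the downward truncated variation [13] of the accumulated flux.

**Lemma 1.** *Let $x,L>0$, $M=n+J\le N$ and $\delta=L/(4J)$. Suppose that on $[t_a,t_b]$ we have $E_n\le H$ and $|\Pi_m-F_m|\le x$ for all $m\ge n$. Let $\mathcal N_m(x)$ be the number of times at which $F_m=x$ and $e_m>\delta$. Then*
$$G_n(L)\le H\sum_{m=n}^{M-1}\Big[\mathcal N_m(x)+1+\frac{2x}{\delta}\int\mathbf 1_{\{E_n>L/2\}}dt\Big]+\int|\Pi_M|\,\mathbf 1_{\{E_M>L/2\}}dt.\tag{14}$$

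*Proof.* Write $b_m(s,t)=-\int_s^t\Pi_m$. Integrating Eq. (7), and then summing over shells, gives
$$b_m(s,t)\le b_{m+1}(s,t)+e_m(s),\qquad b_m(s,t)\le E_m(s)\le H.\tag{15}$$

Let $L'\ge L/2+2\delta$, and take a family for $G_m(L')$, ordered in time. Discard the intervals with $b_m\le0$. Since $\Pi_m\ge0$ wherever $F_m\ge x$, we can advance each left end until $F_m(s_i)\le x$ without lowering the sum.

From each $s_i$, move backward in time until the first of the following occurs:

1. $F_m=x$.
2. The preceding interval, or $t_a$, is reached.
3. A time $\delta/(2x)$ has elapsed.

Along the way $\Pi_m\le2x$. In cases 1 and 2, extend the interval to the point reached, which lowers its $b_m$ by at most $\delta$. If the preceding interval was reached, merge the two. In case 3, leave the interval unchanged. Since $L'>\delta$, the original sum is at most $\sum(b_m-L'+\delta)$ over the new intervals.

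Consider first the new intervals whose left end $s$ has $e_m(s)\le\delta$. By Eq. (15), together they contribute at most $G_{m+1}(L'-2\delta)$.

Each remaining interval contributes at most $H$. At most one starts at $t_a$, and at most $\mathcal N_m(x)$ start as in case 1. One that starts as in case 3 contributes positively only if $E_m(s)>L'-\delta$. During the preceding time $\delta/(2x)$ we have $\dot E_m\le2x$, so $E_n\ge E_m>L/2$ throughout that period. These periods do not overlap, so their number is at most $(2x/\delta)\int\mathbf 1_{\{E_n>L/2\}}dt$.

Thus $G_m(L')$ exceeds $G_{m+1}(L'-2\delta)$ by at most $H$ times the bracket in Eq. (14). After $J$ steps we reach $G_M(L/2)$. To bound it, cut each interval at the first time at which $E_M\le L/2$, if there is one. The part after the cut has $b_M\le L/2$ by Eq. (15), and on the part before it $E_M>L/2$. This gives the last term of Eq. (14). ∎

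*Proof of Theorem 1.* Write $k=k_n$ and let $\varepsilon$ be small. Constants in $O(\varepsilon)$ depend only on $p$ and the exponents.

*Choice of an amplitude.* Fix $b>0$ with $br/\ell<hr-\gamma_r$. The integrand in (B) is at most $CA_n^r$. By Eq. (10), three events contribute negligibly to it:

- $F_n^-<k^{-\varepsilon}X_n$ contributes at most $k^{-\varepsilon r/\ell}\langle A_n^r\rangle$.
- $X_n<k^b$ contributes at most $Ck^{br/\ell-hr}$.
- $A_n>k^{1/4}$ contributes at most $Ck^{-s/4}\langle A_n^{r+s}\rangle$, with $s$ as large as we like.

The remaining values of $A_n$ fill $O(n)$ dyadic ranges. Hence there is a number $a\le2k^{1/4}$ such that, with $\omega=(ka)^z$, we have $\omega a^2\ge k^b$ and the event
$$\mathcal B=\{A_n\le a,\ F_n\le-k^{-\varepsilon}\omega a^2/8\}$$
has probability $P\ge a^{-r}k^{-\gamma_r-o(1)}$. Equation (10) then gives
$$\langle A_m^r\rangle\le2^{-(m-n)\gamma_r}\,a^rP\,k^{o(1)},\qquad n\le m\le2n.\tag{16}$$

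*Lower bound on $G_n$.* Suppose $\mathcal B$ occurs at some time. By Eqs. (7)–(9), for a further time $t_1=ck^{-\varepsilon}/\omega$ we have $A_n\le2a$ and $\Pi_n\le-k^{-\varepsilon}\omega a^2/32$. Set
$$L=k^{-\varepsilon}\omega a^2t_1/64,$$
which is of order $k^{-2\varepsilon}a^2$. Each such interval adds at least $L$ to $G_n(L)$.

Choosing these intervals successively from left to right covers all the times at which $\mathcal B$ occurs. This gives at least $P/t_1$ nonoverlapping intervals per unit time on average. Their mean contribution per unit time is at least
$$\Phi=k^{-\varepsilon}\omega a^2P/64.$$

*Application of the lemma.* Put
$$K=k^{2\varepsilon/(r-\ell)},\qquad H=K^2a^2,\qquad J=\Big\lceil\frac{r-\ell+2}{\gamma_r-z}\,\varepsilon n\Big\rceil.$$
Within $[0,T]$, start a *stretch* as soon as $A_n\le Ka/2$, end it when $A_n$ reaches $Ka$ or at time $T$, and repeat. The intervals just chosen lie inside stretches. On a stretch, $E_n\le H$ and $|\Pi_m-F_m|\le k^{-1/8+O(\varepsilon)}\le x_1$. So Lemma 1 applies for every $x\in I$.

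By Eq. (8), a rise of $A_n$ from $Ka/2$ to $Ka$ takes a time at least $c/(\omega K^z)$. The mean number $\rho$ of stretches per unit time, as $T\to\infty$, therefore satisfies
$$\rho\le C\omega K^z\,\mathrm{Prob}(A_n\ge Ka/2)\le\omega K^{z-r}Pk^{o(1)}.$$

The change of variables behind Rice's formula [14] gives
$$\int_I\mathcal N_m(x)\,dx=\int|\dot F_m|\,\mathbf 1_{\{F_m\in I,\,e_m>\delta\}}\,dt.$$
Sum Eq. (14) over the stretches, average over $x\in I$ and over the ensemble, divide by $T$, and let $T\to\infty$. The result is
$$\begin{aligned}\Phi\le{}&\frac H{|I|}\sum_{m=n}^{M-1}\big\langle|\dot F_m|\,\mathbf 1_{\{F_m\in I,\,e_m>\delta,\,A_n\le Ka\}}\big\rangle+HJ\rho\\&+\Big(\frac{2x_2HJ}{\delta}+x_1\Big)\mathrm{Prob}(E_n>L/2)+\big\langle|F_M|\,\mathbf 1_{\{E_M>L/2\}}\big\rangle.\end{aligned}\tag{17}$$

*The last three terms are negligible.* The second term is at most $\omega a^2PK^{\ell-r}k^{o(1)}=\Phi k^{-\varepsilon+o(1)}$. By Eq. (16), the third is at most $k^{O(\varepsilon)}P\le\Phi k^{-b+O(\varepsilon)}$. By Eqs. (8), (9) and (16), the fourth is at most
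$$Ck_M^zL^{(\ell-r)/2}\langle A_M^r\rangle\le2^{-J(\gamma_r-z)}k^{\varepsilon(r-\ell+1)+o(1)}\Phi\le\Phi k^{-\varepsilon+o(1)}.$$

The first term of Eq. (17) is therefore at least $\Phi/2$. In it, $|\dot F_m|\le k^{O(\varepsilon)}\omega^2a^2$ by Eqs. (8) and (9). Hence for some $m$ with $n\le m<M$,
$$\mathrm{Prob}(F_m\in I,\ e_m>\delta)\ge k^{-O(\varepsilon)}P/(\omega a^2).$$
On this event $|y_m|\ge k^{-O(\varepsilon)}a$. Since $\omega a^2=k^za^\ell$, we obtain
$$\big\langle|y_m|^p\,\mathbf 1_{\{F_m\in I\}}\big\rangle\ge k^{-z-O(\varepsilon)}a^rP\ge k^{-z-\gamma_r-O(\varepsilon)}.$$
Dividing by $\mathrm{Prob}(F_m\in I)$, using Eq. (11) and renaming $\varepsilon$ completes the proof. ∎

### B. Range of validity in the Sabra model with weak phase noise

We now remove assumption (B) by adding to $du_n$ the Stratonovich term
$$i\sigma(k_nU_n)^{1/2}u_n\circ dW_n,\qquad U_n^2=\sum_{|m-n|\le2}|u_m|^2.\tag{18}$$
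Here $\sigma>0$ is arbitrarily small. The $W_n$ are independent real Wiener processes, independent of $f$, and we regard the whole path of $f$ as known at the initial time. Random phases in shell models were studied in Ref. [15], and noise tied to the local turnover rate in Ref. [16].

The term (18) only rotates phases. It conserves energy and helicity and respects the scaling symmetries. The expression for the flux is unchanged, and Eqs. (4) and (5) hold along every path.

We use the observed scaling laws [6] in the following two-sided form.

**(S′)** For each $s>0$, $\langle|u_m|^s\rangle\le C_sk_m^{-\gamma_s}$ for all shells, and $\langle|F_n/k_n|^{s/3}\rangle\ge c_sk_n^{-\gamma_s}$ in the inertial range. The exponents are differentiable and strictly concave in $s$, with $0<\gamma_s<s/2$ and $\gamma_3=1$.

Then $\gamma_s-s/3$ attains its maximum $d>0$ at a unique $p_*\in(0,3)$. Define
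$$\Gamma_p=\begin{cases}p/3,&0\le p\le p_*+3,\\ 1+\gamma_{p-3}-d,&p>p_*+3.\end{cases}\tag{19}$$
This function is continuous, and $\Gamma_p<p/3$ for $p>p_*+3$. We also use the velocity $V_n=|u_nw_n|^{1/3}$, built from the triple products that enter the flux.

**Theorem 2.** *Let $\sigma>0$.*

*(a) Equation (1) is false in every stationary state, at every viscosity, in every shell $3\le n\le N-2$ whose flux is not identically zero.*

*If (S′) holds, then for every window $I$:*

*(b) For $0\le p\le p_*$, the exponent $\gamma_p^*$ exists and equals $p/3$.*

*(c) For all $p\ge0$, $Q_p^*(k_n)\ge k_n^{-\Gamma_p-o(1)}$. Thus conditional K41 scaling fails for every $p>p_*+3$.*

*(d) For $p\ge7$, $\langle V_n^p\,|\,F_n\in I\rangle=k_n^{-\Gamma_p+o(1)}$.*

*(e) Suppose also that the normalized flux does not concentrate at zero, in the sense that $\langle X_n^q\mathbf 1_{\{|F_n|\le tX_n\}}\rangle\le C_qt\langle X_n^q\rangle$ for all $q,t>0$. Then $\gamma_p^*=\Gamma_p$ for all $p\ge0$.*

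Let $R_n=k_nV_n^3$, so that $|F_n|\le R_n\le CX_n$. The next lemma makes the heuristic of Sec. I precise.

**Lemma 2.** *Let $0<\eta<1$, $3\le n\le N-2$, $a\ge\nu k_n$ and $x_2\le\eta k_na^3/4$. In every stationary state,*
$$\mathrm{Prob}\big(F_n\in I,\ R_n\ge\tfrac12\eta k_na^3,\ A_n\le2a\big)\ge\frac{c\,|I|}{k_na^3}\,\mathrm{Prob}\big(R_n\ge\eta k_na^3,\ A_n\le a\big),\tag{20}$$
*where $c>0$ depends only on $\eta$ and $\sigma$.*

*Proof.* Measure velocity in units of $a$, time in units of $1/(k_na)$, and flux in units of $k_na^3$. Put $Z=u_n^*w_n$, so that $F_n=\mathrm{Im}\,Z$ and $R_n=|Z|$. Condition on an initial state with $|Z|\ge\eta$ and $A_n\le1$. By Eq. (5), $A_n\le2$ up to a fixed time $t_0$.

For $n-2\le m\le n+1$, write $u_m=e^{i\phi_m}\tilde u_m$, where $\phi_m$ is the phase accumulated through the noise. The estimate (6) gives $|d\tilde u_m/dt|\le C$. Taking $t_0=t_0(\eta)$ small keeps the $\tilde u_m$ as close as we wish to their initial values. In particular $|u_n|\ge c\eta$ on $[0,t_0]$. Each of the four $U_m$ is at least $|u_n|$, so the four phases diffuse at rates bounded above and below.

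We use the support theorem in the following form [17]. Suppose an Itô process has bounded drift and an adapted diffusion matrix that is bounded together with its inverse. Then, over a given time, it stays within a given distance of a prescribed continuous path from its starting point with probability at least $c>0$. The constant depends only on the time, the distance, the path and the bounds.

Apply this to the path along which $\phi_n$ turns uniformly through $2\pi$ in time $t_0/2$ while the other three phases stay at zero. With probability at least $c$,
$$|Z(t)-e^{-4\pi it/t_0}Z(0)|\le\eta/4,\qquad0\le t\le t_0/2.$$
Fix $x\in I$, so that $x\le\eta/4$. On this event $F_n$ passes through $x$ at a moment when $|Z|\ge3\eta/4$, and hence $|\mathrm{Re}\,Z|\ge2\eta/3$. Let $\tau$ be the first time at which $F_n=x$ and $|\mathrm{Re}\,Z|\ge2\eta/3$. Then $\tau\le t_0/2$ with probability at least $c$.

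Condition on the history up to such a $\tau$. Let $\tau'$ be the earlier of $\tau+s$ and the next time at which $|\mathrm{Re}\,Z|=\eta/2$. The drift and diffusion of $Z$ are bounded, so for small $s\le t_0/2$ we have $\tau'=\tau+s$ with probability at least $1/2$.

Since $w_n$ does not contain $u_n$, the quadratic variation of $F_n$ grows on $[\tau,\tau']$ at a rate at least $\sigma^2U_n(\mathrm{Re}\,Z)^2\ge c$. The martingale part $Y$ of $F_n(\tau')-x$ therefore has $\langle Y^2\rangle\ge cs$, while $\langle Y^4\rangle\le Cs^2$. Hölder's inequality gives $\langle|Y|\rangle\ge c\sqrt s$.

By Tanaka's formula [18], the local time of $F_n$ at $x$ gained on $[\tau,\tau']$ has mean at least $c\sqrt s-Cs$. This is positive for a small fixed $s$. So for every $x\in I$, the local time gained before $t_0$ while $|Z|\ge\eta/2$ has mean at least $c$.

Now integrate over $x$ with the occupation-time formula [18]. The rate of quadratic variation is bounded above, so the mean time before $t_0$ with $F_n\in I$ and $|Z|\ge\eta/2$ is at least $c|I|$. Averaging over the initial state, using stationarity and restoring units gives Eq. (20). ∎

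*Proof of Theorem 2.* *Part (a).* Choose $a$ large and $\eta$ small so that the probability on the right of Eq. (20) is positive. Then for all small $x$,
$$\mathrm{Prob}(x\le F_n\le2x,\ |u_n|\ge c')\ge c'x,$$
where $c'>0$ depends on the state and the shell. Summing over dyadic $x$ shows that $|u_n|^3/|F_n|$ has infinite mean on $\{F_n\neq0\}$. Equation (1) would then give $k_n\langle|u_n|^3\rangle=\langle|\psi|^3\rangle\langle|F_n|\rangle=\infty$, which is impossible.

For the remaining parts we drop the index $n$ and write $\mathbf 1_I$ for the indicator of $F\in I$. Let $\Lambda(q)=q-\gamma_{3q}$. By (S′) and the argument for Eq. (10), both $\langle X^q\rangle$ and $\langle|F|^q\rangle$ lie between constant multiples of $k^{\Lambda(q)}$. The function $\Lambda$ is strictly convex, with minimum $-d$ at $q_*=p_*/3$.

*Lower bounds.* Let
$$\mathcal G=\{R\ge\eta X,\ X\ge X_0\},\qquad X_0=\max(1,32x_2/\eta).$$
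Split $\mathcal G$ into the dyadic ranges $a/2<A\le a$, and apply Lemma 2 to each with $\eta/8$ in place of $\eta$. On the event on the left of Eq. (20), $|u|$, $V$ and $A$ are all comparable to $a$. Each state is thus counted a bounded number of times. Multiplying by $(ka^3)^{p/3}$ and summing gives, for $y=|u|$ or $y=V$,
$$k^{p/3}\langle y^p\mathbf 1_I\rangle\ge c\,\langle X^{p/3-1}\mathbf 1_{\mathcal G}\rangle.\tag{21}$$

For $q>q_*$ we have
$$\langle|F|^q\rangle\le C\langle X^q\mathbf 1_{\mathcal G}\rangle+\eta^q\langle X^q\rangle+CX_0^{q-q_*}\langle X^{q_*}\rangle.$$
Since $\Lambda(q)>\Lambda(q_*)$, taking $\eta=\eta(q)$ small and then $n$ large gives
$$\langle X^q\mathbf 1_{\mathcal G}\rangle\ge ck^{\Lambda(q)}.\tag{22}$$
For $p>p_*+3$, the choice $q=p/3-1$ yields
$$\langle y^p\mathbf 1_I\rangle\ge c\,k^{-1-\gamma_{p-3}}.\tag{23}$$

Next, since $\Lambda'(q_*)=0$, we can choose $q_*<q<q'<1$ with $\Lambda(q')-\Lambda(q)<\varepsilon(q'-q)$. The event $X>k^\varepsilon$ contributes at most $k^{-\varepsilon(q'-q)}\langle X^{q'}\rangle=o(k^{\Lambda(q)})$ to Eq. (22). Hence $\mathrm{Prob}(\mathcal G,\ X\le k^\varepsilon)\ge ck^{-d-\varepsilon}$. On this event $X^{p/3-1}\ge k^{-\varepsilon}$, so Eq. (21) gives
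$$k^{p/3}\langle y^p\mathbf 1_I\rangle\ge k^{-d-o(1)}\qquad\text{for all }p\ge0.\tag{24}$$

*Parts (b) and (c).* When $F\in I$ we have $X\ge c$. For $p\le p_*$ it follows that
$$k^{p/3}\langle|u|^p\mathbf 1_I\rangle\le C\langle X^{q_*}\rangle\le Ck^{-d},$$
which matches Eq. (24). In particular $\mathrm{Prob}(F\in I)=k^{-d+o(1)}$. Dividing by this probability proves (b). Dividing Eqs. (23) and (24) by it proves (c).

*Part (d).* Let $g(x)$ vanish for $x\le x_1$ and have second derivative $1$ on $I$ and $0$ elsewhere. Then $0\le g'\le|I|$ and $0\le g(F)\le CkA^3$.

Apply Itô's formula to $A^sg(F)$ with $s=p-7$, and average in the stationary state. The process $A$ has finite variation. The drift of $F$ is bounded by $Ck^2A^4$, and its quadratic variation grows at a rate at least $\sigma^2kU(R^2-F^2)$. Using Eq. (5), we find
$$\sigma^2k\,\big\langle A^sU(R^2-F^2)\mathbf 1_I\big\rangle\le Ck^2\langle A^{s+4}\rangle+Ck\langle A^{s+1}D\rangle.$$

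Stationarity of $A^{s+3}$ and Eq. (5) give $\langle A^{s+1}D\rangle\le Ck\langle A^{s+4}\rangle$. Also $UF^2\le CkA^4$ when $F\in I$. Hence $\langle A^sUR^2\mathbf 1_I\rangle\le Ck\langle A^{s+4}\rangle$. Since $V^p\le CA^sUR^2/k^2$,
$$\langle V^p\mathbf 1_I\rangle\le Ck^{-1}\langle A^{p-3}\rangle\le Ck^{-1-\gamma_{p-3}}.$$
This matches Eq. (23) and proves (d).

*Part (e).* Put $q=\max(p/3-1,q_*)$, so that $k^{p/3}|u|^p\le CX^{q+1}$ when $F\in I$. By the additional assumption, each range $2^i\le X<2^{i+1}$ contributes to $\langle X^{q+1}\mathbf 1_I\rangle$ at most
$$2^{i+1}\big\langle X^q\mathbf 1_{\{|F|\le2^{-i}x_2X\}}\big\rangle\le C\langle X^q\rangle.$$
There are $O(n)$ ranges with $c\le X\le k^2$. The part $X>k^2$ is negligible by Markov's inequality, because $\Lambda(s)\le s$ for all $s$. Therefore $k^{p/3}\langle|u|^p\mathbf 1_I\rangle\le Cn\,k^{\Lambda(q)}$, which matches Eqs. (23) and (24). ∎

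### C. Comparison with earlier simulations

The published Sabra exponents [6] include $\gamma_1=0.393\pm0.006$, $\gamma_4=1.256\pm0.012$ and $\gamma_7=1.910\pm0.020$. The first gives $d\gtrsim0.06$. With these values Eq. (12) becomes
$$\gamma_7^*\lesssim2.20,\qquad\gamma_{10}^*\lesssim2.85,$$
whereas the K41 values are $2.33$ and $3.33$.

Reference [4] saw no such departure. Sampling is one possible reason. Its Sabra averages cover about $10^3$ large-eddy turnover times, while Ref. [6] estimates that about $10^6$ are needed even for the unconditioned exponent of order ten. Moreover, our results are asymptotic, and we have not estimated the shell at which the departure becomes visible.

## VI. Conclusions

We have derived bounds on the conditional exponents of Ref. [4] from the equations of motion. In the Sabra and Brandenburg models, backscatter with the usual anomalous exponents rules out conditional K41 scaling above order six and conditional BO scaling above order five. Fixing the flux shifts the order of the anomalous moment by at most $3$ in the first model and $5/2$ in the second.

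With arbitrarily weak phase noise, the independence asserted by Kraichnan's RSH fails in the Sabra model without any scaling assumption. Given the usual power laws, conditional K41 scaling holds for $p\le p_*$ and fails for $p>p_*+3$. For $p\ge7$, the conditional exponent of the triple-product velocity is exactly $1+\gamma_{p-3}-d$.

Three things have been assumed rather than proved. The results on exponents take the anomalous scaling of the ordinary moments as an input. The result without noise needs assumption (B). The complete formula (19) for the single-shell velocity needs the nonconcentration condition of Theorem 2(e). Assumption (B) involves only an unconditioned moment of the negative part of the flux, so it can be tested without sampling a narrow window.
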